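\documentclass[10pt,notitlepage]{amsart}
\usepackage{amssymb,mathrsfs,fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{constr}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{na}[theorem]{}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathscr{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MGL}{\mathrm{MGL}}
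\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\tc}{/\!\!/}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\El}{El}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}
\title{Algebraic cobordism of varieties with $\bG$-bundles at the torsion primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Lee and Pandharipande proposed studying the double point cobordism of varieties carrying a principal $\bG$-bundle, and Preygel determined it for reductive $\bG$ away from the torsion primes. We determine it integrally. For every reductive $\bG$, connected or not, it is the geometric part of the cohomology theory represented by $\MGL\wedge B\bG_+$. Over $\CC$ it follows that the theory of a point is $\MU_{2*}(B\bG)$ for all classical groups, including $\mathbf{O_n}$ and $\mathbf{SO_n}$, and whenever $B\bG$ is mixed Tate. We also show that this topological description fails for some finite $2$-group.
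\end{abstract}
\maketitle

\section{Introduction}
Complex bordism can be defined by cycles or by a spectrum, and much of its usefulness comes from the agreement of the two definitions. In algebraic geometry the comparison has been made in stages.
\begin{itemize}
\item Levine and Pandharipande \cite{LP1} presented the algebraic cobordism of Levine and Morel \cite{LM} as a group $\omega_*(X)$ of smooth varieties modulo double point relations. By \cite{Lev} and the Hopkins--Morel theorem \cite{Hoy}, it is the $(2*,*)$ part of $\MGL$.
\item Lee and Pandharipande \cite{LP} equipped the varieties with vector bundles and recovered $\MU_*(B\mathbf{GL_r})$. They asked how the analogous theory $\omega_{*,\bG}$ of principal $\bG$-bundles is related to the complex cobordism of $B\bG$ for the other classical groups.
\item Preygel \cite{Pre} studied $\omega_{*,\bG}$ for all reductive groups by reduction to a maximal torus, and proved the following.
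\end{itemize}

\begin{theorem}[Preygel]\label{thm:pre}
Let $\bG$ be reductive. The external product
\[\gamma^X_\bG:\omega_*(X)\otimes_\LL\omega_{*,\bG}\to\omega_{*,\bG}(X)\]
is an isomorphism after inverting the torsion index of $\bG$. Over $\CC$, the natural map $\vartheta:\omega_{*,\bG}\to\MU_*(B\bG(\CC))$ is an isomorphism after tensoring with $\QQ$.
\end{theorem}

This leaves out the prime $2$ for the orthogonal groups, and every prime dividing the order of a finite group. The purpose of this note is to treat all primes.

\subsection{Integral results}
\begin{na}
The base field $k$ is algebraically closed of characteristic zero. Reductive groups need not be connected. We write $B\bG$ for the geometric classifying space of Morel--Voevodsky and Totaro, and $\TT=\PP^1/\infty$.
\end{na}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $\bG$ be reductive, and let $X$ be smooth and quasi-projective of pure dimension $e$. For every $n$, the natural map (Construction~\ref{constr:Theta})
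\[\Theta:\omega_{n,\bG}(X)\longrightarrow\Hom_{SH(k)}\bigl(\Sigma^\infty X_+,\ \TT^{e-n}\wedge\MGL\wedge B\bG_+\bigr)\]
is an isomorphism. In particular, $\omega_{n,\bG}\simeq\MGL_{2n,n}(B\bG)$.
\end{theorem}

\begin{corollary}\label{cor:formal}
On smooth quasi-projective varieties, $X\mapsto\omega_{\dim X-*,\bG}(X)$ has pullbacks along all morphisms and is invariant under torsors for vector bundles. If $X$ is smooth, projective and cellular, then $\gamma^X_\bG$ is an isomorphism integrally.
\end{corollary}

\begin{remark}
For singular $X$, the group $\omega_{*,\bG}(X)$ is the colimit of the $\omega_{*,\bG}(Y)$ over smooth $Y$ projective over $X$, since every generator and every relation lives on such a $Y$. So Theorem~\ref{thm:main} determines this group as well.
\end{remark}

\subsection{Topological results}
Let $k=\CC$. Since $\vartheta$ lands in even degrees, the best integral statement one could hope for is $\omega_{*,\bG}\simeq\MU_{2*}(B\bG(\CC))$. We call $B\bG$ \emph{mixed Tate} if its motive lies in the localizing subcategory of $DM(\CC;\ZZ)$ generated by the $\ZZ(j)$.

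\begin{theorem}\label{thm:tate}
If $\bG$ is reductive and $B\bG$ is mixed Tate, then
\[\vartheta:\omega_{n,\bG}\longrightarrow\MU_{2n}(B\bG(\CC))\]
is an isomorphism for all $n$. This applies to $\mathbf{GL_r}$, $\mathbf{SL_r}$, $\mathbf{Sp_{2r}}$, $\mathbf{O_r}$, $\mathbf{SO_r}$, finite abelian groups, symmetric groups, and products of these.
\end{theorem}

In general the motivic answer cannot be replaced by the topological one.

\begin{theorem}\label{thm:counter}
There are a finite $2$-group $\bG$ and an integer $n$ for which $\vartheta:\omega_{n,\bG}\to\MU_{2n}(B\bG)$ is not bijective.
\end{theorem}

The proof of Theorem~\ref{thm:counter} is indirect. It does not name the group, and it does not decide whether injectivity or surjectivity fails. Remarks~\ref{rmk:kunneth} and~\ref{rmk:Ga} show that the K\"unneth formula fails integrally for general $X$, and that reductivity cannot be dropped from Theorem~\ref{thm:main}.

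\subsection{Relation to nearby work}
The equivariant cobordism ring $\Omega^*(B\bG)$ of \cite{Des} is a limit over open varieties approximating $B\bG$. We are concerned instead with the \emph{homology} of these varieties, which has no evident description by cycles. A homology class is a cohomology class on a compactification, relative to the boundary. The bundle usually ramifies along that boundary, and the problem is to move the class away from the ramification.

Our main outside inputs are the theorems of Asok--Hoyois--Wendt \cite{AHW} on quadrics and of Stavrova \cite{Sta} on elementary matrices. The covers we use are of Kawamata type. We extract high roots to make certain poles small, much as a high power of Frobenius is used in Fujiwara's trace formula \cite{Fuj}. Mixed Tate classifying spaces were studied by Totaro \cite{Tot}, and our stratification for the classical groups is that of \cite{MV}. The varieties behind Theorem~\ref{thm:counter} are modelled on the universal spaces of Bogomolov and Tschinkel \cite{BT}, and we detect their cohomology by ordinary reduction, following Bloch and Esnault \cite{BE}.

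\subsection{Plan of the paper}
Section~\ref{sec:bg} collects background and constructs $\Theta$. Section~\ref{sec:quadric} represents homology classes by morphisms to a quadric. Section~\ref{sec:move} contains the principal new ingredient, Theorem~\ref{thm:move}. Section~\ref{sec:main} deduces Theorem~\ref{thm:main}, and Section~\ref{sec:top} proves the topological results.

\subsection{Notation}
\begin{itemize}
\item Varieties are quasi-projective over $k$ and may be reducible. The smooth ones form $\Sm_k$. We abbreviate $E=\MGL$, and $\LL$ is the Lazard ring.
\item $\omega_{*,\bG}(X)$ is generated by pairs $[Y\to X,\P]$, with $Y$ smooth, $Y\to X$ projective and $\P$ a $\bG$-bundle on $Y$, modulo double point relations \cite{Pre}. We put $\omega_{*,\bG}=\omega_{*,\bG}(\mathrm{pt})$.
\item If $W$ is projective over $X$ and carries a bundle $\P$, then $w\mapsto w\bullet\P$ is the homomorphism $\omega_*(W)\to\omega_{*,\bG}(X)$ which equips a cycle with the pullback of $\P$.
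\item A \emph{Jouanolou torsor} $J\to Y$ is a torsor under a vector bundle whose total space is affine. Every variety has one.
\end{itemize}

\section{Background}\label{sec:bg}

\subsection{Motivic cobordism}
We use the six operations on $SH$; see \cite{CD}.

\begin{na}\label{na:rel}
For $D$ closed in a variety $Y$, with open complement $j$, put $E^{p,q}(Y,D)=\Hom_{SH(Y)}(1,\Sigma^{p,q}j_!j^*E)$. We write $E_W^{p,q}(Y,D)$ for the version with supports in a closed set $W$. These groups are contravariant for maps of pairs and invariant under torsors for vector bundles. They have the usual exact sequences, including Mayer--Vietoris for closed covers.

The ring $E^{**}(Y-D)$ acts on $E^{**}(Y,D)$, and we shall use the following fact.
\begin{quote}
$(*)$ Let $\Sigma\subset Y$ be closed. If $\alpha\in E^{**}(Y,D)$ vanishes on $(\Sigma,\Sigma\cap D)$, and $\gamma\in E^{**}(Y-D)$ vanishes outside $\Sigma$, then $\gamma\alpha=0$.
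\end{quote}
Indeed, $\alpha$ lifts to $E^{**}(Y,D\cup\Sigma)$, on which $\gamma$ acts through its restriction to $Y-D-\Sigma$.
\end{na}

\begin{na}
Let $M\in\Sm_k$ have pure dimension $d$ and map to a variety $T$. Write $M=Y-D$ with $Y$ projective over $T$, and set
\[H_{n,i}(M/T)=E^{2(d-n)-i,\,d-n}(Y,D),\qquad H_n=H_{n,0}.\]
We extend this additively to all $M\in\Sm_k$ over $T$. It is the homology of $M$ with supports proper over $T$, and it does not depend on $Y$. For $T=\mathrm{pt}$ it is $E_{2n+i,n}(M)$.

By purity it is covariant for all $T$-morphisms, satisfies the projection formula, and is invariant under torsors for vector bundles. Pushforward along an open immersion forgets part of the boundary. Pushforward along a projective morphism is the Gysin map, which commutes with the boundary maps of localization sequences.
\end{na}

\begin{na}\label{na:levine}
If $W$ is closed in a smooth $Y$ of pure dimension $d$, then
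\[\omega_n(W)\simeq E_W^{2(d-n),\,d-n}(Y),\]
compatibly with projective pushforward \cite{LP1,Lev,Hoy}. If $Y$ is connected, the generalized degree formula \cite{LM} shows that an element of $E^{0,0}(Y)$ is the sum of an integer, its generic degree, and a nilpotent element.
\end{na}

\subsection{The comparison map}
Fix a faithful representation $V$ of $\bG$. Let $U_a\subset V^a$ be the variety of surjections $k^a\to V$, and let $B_a\bG=U_a/\bG$, so that $B\bG=\varinjlim B_a\bG$. By duality over $X$, the target of $\Theta$ in Theorem~\ref{thm:main} is
\[\cH_{n,\bG}(X)=\varinjlim_a H_n(X\times B_a\bG/X).\]

\begin{constr}\label{constr:Theta}
Let $M\in\Sm_k$ map to $X$ and carry a $\bG$-bundle $\P$. On a Jouanolou torsor $J\to M$, the associated vector bundle $V_\P$ is globally generated. A choice of generators gives a classifying map $J\to X\times B_a\bG$. Two choices become $\AA^1$-homotopic when $a$ is increased, and two Jouanolou torsors are dominated by their fibre product. We obtain a homomorphism
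\[\cl_\P:H_n(M/X)\simeq H_n(J/X)\to\cH_{n,\bG}(X),\]
natural in $(M,\P)$. A homomorphism $\bG\to\bG'$ induces $\ind:\cH_{n,\bG}\to\cH_{n,\bG'}$, with $\cl_{\ind\P}=\ind\circ\cl_\P$.

Define $\Theta[Y\to X,\P]=\cl_\P[Y]$. A double point relation with total space $\mathscr Y$ already holds in $\omega_*(\mathscr Y)=H_*(\mathscr Y/X)$, so $\Theta$ is well defined. For $X=\mathrm{pt}$ and $k=\CC$, its composite with Betti realization is $\vartheta$.
\end{constr}

\subsection{Quadrics}
\begin{na}\label{na:Q}
For $s\geq3$, let $Q\subset\AA^{2s+1}$ be the quadric $\sum_{i=1}^sx_iy_i=z(1-z)$, pointed by the origin. Then $Q\simeq\TT^s$ by \cite{ADF}. Let $\iota\in E^{2s,s}(Q,0)$ be the canonical class.

The class $\iota$ vanishes on $(Q^\circ,0)$ for some open neighbourhood $Q^\circ$ of $0$. Indeed, by \ref{na:levine} its image in $E^{2s,s}(Q)$ vanishes on a dense open set. We may translate this set to contain $0$ by a product of elements of root subgroups of $\mathbf{SO_{2s+1}}$. Finally, $E^{**}(Q^\circ,0)\to E^{**}(Q^\circ)$ is injective.
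\end{na}

Let $\El(J)\subset\mathbf{SO_{2s+1}}(J)$ be the subgroup generated by the root subgroups. Its elements lift along closed immersions of affine varieties. Put $\Sing Q(J)=\Hom(J\times\Delta^\bullet,Q)$.

\begin{prop}\label{prop:naive}
Let $J$ be smooth and affine.
\begin{enumerate}
\item $\Sing Q(J)$ computes the motivic mapping space from $J$ to $Q$.
\item Every $f:J\times\AA^b\to Q$ has the form $g\cdot f|_{J\times0}$ with $g\in\El(J\times\AA^b)$.
\item $\Sing Q(J)$ is a Kan complex.
\end{enumerate}
\end{prop}
\begin{proof}
Part (1) is proved in \cite[\S4.2]{AHW}. By \cite[\S3]{AHW}, the map $\mathbf{SO_{2s+1}}\to Q$ is a Zariski locally trivial $\mathbf{SO_{2s}}$-bundle, and such bundles on $J\times\AA^b$ are pulled back from $J$. An isomorphism between its pullbacks along $f_0=f|_{J\times0}$ and along $f$ is an element $g\in\mathbf{SO_{2s+1}}(J\times\AA^b)$ with $f=gf_0$. Replacing $g$ by $g\cdot g(0)^{-1}$, we have $g(0)=1$. The functor $\mathbf{SO_{2s+1}}/\El$ is $\AA^1$-invariant on regular $k$-algebras \cite{Sta}, so $g$ is elementary. This proves (2).

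By (2), $\Sing Q(J)$ is a disjoint union of orbits of vertices under the simplicial group $\El(J\times\Delta^\bullet)$. This gives (3).
\end{proof}

\section{Homology classes and maps to quadrics}\label{sec:quadric}

\subsection{Statement}
\begin{prop}\label{prop:rep}
Let $M\in\Sm_k$ be connected and map to $T$, and let $\alpha\in H_n(M/T)$. There exist a smooth connected $Y$ projective over $T$, a reduced divisor $D\subset Y$, a $T$-morphism $\pi:Y-D\to M$, and a class $\alpha'\in E^{2s,s}(Y,D)$ with $s\geq3$, such that:
\begin{enumerate}
\item $\pi_*\alpha'=\alpha$;
\item for every Jouanolou torsor $J\to Y$ there is a morphism $f:(J,J|_D)\to(Q,0)$ with $f^*\iota=\alpha'|_J$.
\end{enumerate}
\end{prop}

\subsection{Proof of Proposition~\ref{prop:rep}}
\begin{na}[Reduction to a sphere]
Write $M=Y-D$, where $Y$ is smooth, $Y\to T$ is projective, and $D=D_1\cup\dots\cup D_l$ has simple normal crossings. Allowing empty components, we may assume $l\geq1$. Put $D_I=\bigcap_{i\in I}D_i$ and $D_\emptyset=Y$. Let $Y\tc D$ be the total cofibre of the cube $(D_I)_+$. It is a compact pointed motivic space, and its reduced cohomology is $E^{**}(Y,D)$ by Mayer--Vietoris.

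By compactness, $\alpha$ is the pullback of a Thom class along a stable map $a$ from $Y\tc D$ to a $\TT$-desuspension of $\Th(\xi)$. Here $\xi$ is the tautological bundle on a Grassmannian $\Gr$.

The bundle $\xi$ is a subbundle of a trivial bundle, and the tangent bundle $T_\Gr$ is a quotient of one. So there is a vector bundle $\nu$ with $\xi+\nu+T_\Gr$ trivial in $K_0(\Gr)$. This is the class of the normal bundle of the diagonal $\Gr\subset\xi\times\nu$. Collapsing onto the diagonal therefore gives a stable map
\[\sigma:\Th(\xi)\wedge\Th(\nu)\to\TT^c\]
which pulls the canonical class back to the class of the diagonal. Integrating that class over the variety $\nu$ gives the Thom class of $\xi$. This integration is a slant product, so it is natural in the first smash factor.

We may thus replace $(Y,D)$ by its product with $(\PP(\nu\oplus\O),\PP(\nu))$, and $\alpha$ by the class of $\sigma\circ(a\wedge1)$. Taking a further product with copies of $(\PP^1,\infty)$ and using compactness again, we may assume that $\alpha=F^*\iota$ for an \emph{unstable} pointed map $F:Y\tc D\to Q$.
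\end{na}

\begin{na}[Representing $F$ by morphisms]
Choose a Jouanolou torsor $J\to Y$ and put $J_I=J|_{D_I}$. Regard the coordinate subspace $\AA^I\subset\AA^l$ as the algebraic simplex with vertices $\{0\}\cup I$. The face opposite to $0$ is $\Delta^I=\{\sum_{i\in I}x_i=1\}$. Write $\Delta[\,\cdot\,]$ for combinatorial simplices. The standard model of $Y\tc D$ is $\mathcal A/\mathcal A'$, where
\[\mathcal A=\bigcup_IJ_I\times\Delta[\{0\}\cup I]\ \supset\ \mathcal A'=\bigcup_{I\neq\emptyset}J_I\times\Delta[I].\]
By Proposition~\ref{prop:naive}(1) and (3), $F$ is represented by a map $\mathcal A/\mathcal A'\to\Sing Q$. Such a map is a family of morphisms
\[f_I:J_I\times\AA^I\to Q,\qquad f_I|_{x_i=0}=f_{I-\{i\}}|_{J_I},\qquad f_I(J_I\times\Delta^I)=0.\]

We claim that there is $g\in\El(J\times\AA^l)$ with $f_I=gf_\emptyset$ on $J_I\times\AA^I$ for all $I$. Only the conditions at $x_i=0$ are used. Treat the sets $I$ in order of increasing size, and suppose we have arranged that $f_{I'}=f_\emptyset$ for all earlier $I'$.

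By Proposition~\ref{prop:naive}(2) and lifting, $f_I=g_If_\emptyset$ for some $g_I\in\El(J\times\AA^I)$. For each $i\in I$ in turn, replace $g_I$ by $g_I\cdot(g_I|_{x_i=0})^{-1}$. The equation $f_I=g_If_\emptyset$ persists, because $g_I|_{x_i=0}$ fixes $f_\emptyset$ over $J_I$. Now $g_I$ is trivial on every hyperplane $x_i=0$ with $i\in I$. Viewed on $J\times\AA^l$, it is trivial on $J\times\AA^{I'}$ unless $I'\supset I$. Multiplying the whole family by $g_I^{-1}$ completes the inductive step.

So the $f_I$ are restrictions of a single morphism $\tilde f=gf_\emptyset:J\times\AA^l\to Q$. It sends the closed set $K=\bigcup_{I\neq\emptyset}J_I\times\Delta^I$ to $0$.

The tautological map $(\mathcal A,\mathcal A')\to(\Sing(J\times\AA^l),\Sing K)$ is an isomorphism on $E^{**}$. This follows by attaching one simplex at a time, using homotopy invariance and Mayer--Vietoris for closed covers. Both $\tilde f^*\iota$ and the pullback of $\alpha$ restrict to $F^*\iota$ under this map. Hence they agree in $E^{2s,s}(J\times\AA^l,K)$.
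\end{na}

\begin{na}[A partition of unity]
Blow up inside $D$ to obtain a smooth $Y'\to Y$ on which the fractional ideal $\sum_i\O(D_i)$ becomes an invertible ideal $\O(D')$. This does not change the relative cohomology. On $Y'$ the divisors $D'-D_i$ are effective and have no common point, and the support of $D'$ is the preimage of $D$.

Let $J'\to Y'$ be any Jouanolou torsor. Since $J'$ is affine, $J'\to Y$ lifts to $J$, and there are functions $x_i$ on $J'$ with $\sum x_i=1$ and $x_i$ vanishing over $D'-D_i$. At a point over $D'$, the condition $x_i\neq0$ forces the point to lie over $D_i$. We have therefore defined a map of pairs $(J',J'|_{D'})\to(J\times\AA^l,K)$ over $(Y,D)$. Its composite with $\tilde f$ is the required morphism, for the pair $(Y',D'_{\mathrm{red}})$. \qed
\end{na}

\section{Moving off the ramification}\label{sec:move}

\subsection{Movable classes}
Fix a variety $T$ and a proper Deligne--Mumford stack $\fS$ with projective coarse space. The diagonal of $\fS$ is finite. So a morphism to $\fS$ from a dense open subset of a smooth variety extends uniquely to a largest open subset. We call the complement of this subset the \emph{indeterminacy locus}.

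\begin{defn}
Let $M\in\Sm_k$ map to $T$, and let $g:M\to\fS$ be a morphism. A class in $H_{n,i}(M/T)$ is \emph{movable} if it has the form $\pi_*\beta$, where
\begin{itemize}
\item $\pi:\Gamma\to M$ is a $T$-morphism, and $\Gamma=\ol\Gamma-\partial$ is dense and open in a smooth $\ol\Gamma$ projective over $T$;
\item $\beta\in E^{**}(\ol\Gamma,\partial)$ vanishes on $(O,O\cap\partial)$, for some open neighbourhood $O$ of the indeterminacy locus of $g\pi$ in $\ol\Gamma$.
\end{itemize}
\end{defn}

Taking disjoint unions shows that the movable classes form a subgroup. They are stable under pushforward and, by the projection formula, under multiplication by $E^{**}(M)$.

\begin{theorem}\label{thm:move}
For $i=0$ and $i=1$, every class in $H_{n,i}(M/T)$ is movable.
\end{theorem}

\subsection{Two lemmas}
\begin{lemma}\label{lem:extend}
Let $M_0$ be smooth and affine, and let $g:M_0\to\fS$. There are a projective compactification $\ol{M}_0$, an integer $N\geq1$, and functions $h_1,\dots,h_r\in\O(M_0)$ with the following property. Let $U$ be smooth, and let $\phi:U\to\ol M_0$ be a morphism with $\phi^{-1}(M_0)$ dense. If every pole of every $\phi^*h_j$ has order divisible by $N$, then $g\phi$ extends to $U$.
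\end{lemma}
\begin{proof}
Take the closure of $M_0\subset\AA^b$ in $\PP^b$ and blow up inside the boundary. We may arrange that $\ol M_0$ is smooth, that it maps to the coarse space of $\fS$, and that its boundary $\bigcup D_i$ has simple normal crossings and is the support of an ample effective divisor $A$.

Let $N$ be a common multiple of the orders of the stabilizers of $\fS$. For large $c$, the divisors $cA$ and $cA+D_i$ are base point free. Let the $h_j$ run over bases of their spaces of sections. The multiplicity of a prime divisor of $U$ in the pullback of one of these divisors is either zero or the order of a pole of some $\phi^*h_j$. So the hypothesis makes every $\phi^*D_i$ divisible by $N$.

By uniqueness of extensions, we may pass to strict henselizations at a point of $U$ and at its images. Then $\fS=[Z/\Lambda]$, where $\Lambda$ has order dividing $N$ and $Z$ is finite over the coarse space \cite[Lemma 2.2.3]{AV}. By Abhyankar's lemma, the $\Lambda$-bundle defined by $g$ becomes trivial on adjoining $N$-th roots of local equations of the $D_i$. These roots exist on $U$. Hence $g\phi$ lifts to $Z$, and the lift extends because $Z$ is finite over the coarse space and $U$ is normal.
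\end{proof}

\begin{lemma}\label{lem:support}
Let $C$ be affine, let $\hat Y$ be projective of pure dimension $m\geq1$, and let $L_1,\dots,L_m$ be line bundles on $C$. Then $\prod c_1(L_i)\in E^{2m,m}(C\times\hat Y)$ vanishes outside a closed affine subvariety.
\end{lemma}
\begin{proof}
Embed $\hat Y$ in a projective space. Vanishing on a given subvariety of positive dimension imposes at least $b+1$ conditions on forms of degree $b$. Hence the $m$-tuples of such forms with infinitely many common zeros on $\hat Y$ have codimension at least $b+1$.

Take $b\geq\dim C$. Choose general sections $s_i$ of $L_i\boxtimes\O(b)$ and $s_i'$ of $\O\boxtimes\O(b)$, in finite-dimensional spaces surjecting onto the forms of degree $b$ at every point of $C$. By the dimension count, $\bigcap_i\{s_is'_i=0\}$ is finite over $C$, hence affine. Its complement is covered by $m$ open sets, and $L_i$ is trivial on the $i$-th one. So the product of the $c_1(L_i)$ vanishes there.
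\end{proof}

\subsection{Proof of Theorem~\ref{thm:move}}
\begin{na}[Reductions]
Let $\epsilon\in E_{1,1}(\GG_m)$ and $t\in E^{1,1}(\GG_m)$ be the canonical classes. A class $\alpha\in H_{n,1}(M/T)$ is, up to sign, the pushforward of $t\cdot(\alpha\times\epsilon)$, and $\alpha\times\epsilon\in H_{n+1,0}(M\times\GG_m/T)$. So it suffices to treat $i=0$.

We may assume $M$ connected. Replace $M$ by a Jouanolou torsor $M_0$, and choose $\ol M_0$, $N$ and the $h_j$ by Lemma~\ref{lem:extend}. Then apply Proposition~\ref{prop:rep} to $M_0$. We are reduced to the case where $M=Y-D$ maps to $M_0$ and $\alpha\in E^{2s,s}(Y,D)$ has property (2) of that Proposition. We may assume $D\neq\emptyset$, since otherwise there is nothing to prove. We discard those $h_j$ that vanish identically on $M$.

Choose a projective compactification $\hat Y$ of $Y$ whose boundary is a Cartier divisor, and a Jouanolou torsor $\hat J\to\hat Y$ under a vector bundle $\mathcal V$. Then $J=\hat J|_Y$ is affine. Fix $f:(J,J|_D)\to(Q,0)$ with $f^*\iota=\alpha|_J$.
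\end{na}

\begin{na}[An auxiliary variety]\label{na:aux}
Put $m=\dim Y$. Let $C$ be the affine variety with coordinates $a_j,u_i,z_{ij}$, for $1\leq i\leq m$ and $1\leq j\leq r$, and equations
\[z_{ij}^N=1+u_i^Na_j.\]
The locus $\Lambda_i=\{u_i=0,\ z_{ij}=1\text{ for all }j\}$ is open and closed in the divisor of $u_i$. So it is a Cartier divisor. By Lemma~\ref{lem:support}, $\prod c_1(\O(\Lambda_i))$ vanishes outside a closed affine $A\subset C\times\hat Y$. As $A$ is affine, the projection $A\to\hat Y$ lifts to a morphism $\sigma:A\to\hat J$.

Cover $\hat Y$ by finitely many affine open sets $\hat Y_\lambda$ trivializing $\hat J$ and $\mathcal V$. There are positive integers $\kappa_0,\kappa_1,\kappa_2$ such that:
\begin{itemize}
\item each $h_j$ is a section of $\O_Y(\kappa_0D)$;
\item over $\hat Y_\lambda$, the fibre coordinates of $\sigma$ are restrictions of polynomials of degree at most $\kappa_1$ in $a$ and $z$, with coefficients in $\O(\hat Y_\lambda)[u]$;
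\item over $Y\cap\hat Y_\lambda$, the coordinates of $f$ are polynomials of degree at most $\kappa_2$ in the fibre coordinates of $J$, with coefficients in $\O_Y(-D)$.
\end{itemize}
\end{na}

\begin{na}[The cover]
Now choose any integer $d>\kappa_0\kappa_1\kappa_2$, and put
\[\Gamma_0=\{a_j^d=h_j\text{ for all }j\}\subset C\times M.\]
It is finite and flat over $M\times\AA^m$. It is \'etale along $u=0$ over the open set where no $h_j$ vanishes.

Choose a resolution of $\Gamma_0$ which is an isomorphism over the smooth locus. Compactify it to a smooth $\ol\Gamma$ that is projective over $Y\times(\PP^1)^m$ and maps to $\ol M_0$. Let $\rho:\ol\Gamma\to Y$ be the projection, let $\partial=\rho^{-1}(D)$, and let $\ol\Gamma{}'\subset\ol\Gamma$ be the part over $\AA^m$. Thus $\ol\Gamma{}'-\partial$ maps to $C\times\hat Y$.

Let $\ol\Lambda_i$ be the closure in $\ol\Gamma$ of the pullback of $\Lambda_i$, and set
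\[\gamma=\prod_{i=1}^mc_1(\O(\ol\Lambda_i)),\qquad\beta=\gamma\cdot\rho^*\alpha\in E^{**}(\ol\Gamma,\partial).\]
Over the generic point of $Y$, the $\ol\Lambda_i$ meet transversally in the scheme $\{u=0,\ z=1\}$, which has degree $d^r$. By the projection formula and \ref{na:levine},
\begin{equation}\label{eq:deg}
\rho_*\beta=(d^r+\nu_d)\,\alpha\qquad\text{with $\nu_d\in E^{0,0}(Y)$ nilpotent.}
\end{equation}
\end{na}

\begin{na}[The indeterminacy locus lies in $\partial\cap\ol\Gamma{}'$]
Let $v$ be the valuation of a prime divisor of $\ol\Gamma-\{u_1=\dots=u_m=0\}$. Then $v(u_i)\leq0$ for some $i$. If $v(h_j)<0$, then $v(a_j)<0$, and so
\[Nv(z_{ij})=Nv(u_i)+v(a_j).\]
Hence $N$ divides $v(a_j)$, and so divides $v(h_j)$. By Lemma~\ref{lem:extend}, the map to $\fS$ extends away from $u=0$. It is also defined away from $\partial$.
\end{na}

\begin{na}[The class $\beta$ vanishes near $\partial\cap\ol\Gamma{}'$]
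We work on $\ol\Gamma{}'$. Put $\Pi=\lfloor(\kappa_0/d)\rho^*D\rfloor$. The $u_i$ are regular, and the $a_j$ and $z_{ij}$ are sections of $\O(\Pi)$.

Let $J'$ be the pushout of the torsor $\rho^*J$ along $\rho^*\mathcal V\to\rho^*\mathcal V(\kappa_1\Pi)$. Locally, if $\varpi$ is an equation of $\Pi$ and $w$ denotes the fibre coordinates of $J$, then $w'=\varpi^{\kappa_1}w$ are fibre coordinates of $J'$.

The coordinates of $f$, written in terms of $w'$, have coefficients in $\O(-\rho^*D+\kappa_1\kappa_2\Pi)$. By the choice of $d$, the divisor $\rho^*D-\kappa_1\kappa_2\Pi$ is effective and its support is all of $\partial$. So $f$ extends to a morphism
\[f':(J',J'|_\partial)\to(Q,0).\]
The map $\rho^*J\to J'$ is an isomorphism on relative cohomology, since both are torsors over $\ol\Gamma{}'$. Therefore $f'^*\iota$ is the pullback of $\rho^*\alpha$.

Let $\Sigma\subset\ol\Gamma{}'$ be the reduced closure of the preimage of $A$ in $\ol\Gamma{}'-\partial$. By \ref{na:aux}, the functions $\varpi^{\kappa_1}w(\sigma)$ extend regularly to $\Sigma$. So $\sigma$ extends to a section $\sigma':\Sigma\to J'$. It follows that
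\[\rho^*\alpha|_\Sigma=(f'\sigma')^*\iota\quad\text{in }E^{2s,s}(\Sigma,\Sigma\cap\partial).\]

Let $O\subset\ol\Gamma{}'$ be the complement of the closed set $(f'\sigma')^{-1}(Q-Q^\circ)$, with $Q^\circ$ as in \ref{na:Q}. Then $O$ contains $\partial\cap\ol\Gamma{}'$, and $\rho^*\alpha$ vanishes on $(\Sigma\cap O,\Sigma\cap\partial)$. On the other hand, $\gamma$ vanishes on $O-\partial-\Sigma$. By $(*)$ of \ref{na:rel}, $\beta$ vanishes on $(O,O\cap\partial)$.
\end{na}

\begin{na}[Conclusion]
We have shown that the class \eqref{eq:deg} is movable for all large $d$. Using two coprime values of $d$, we find that $(1+\nu)\alpha$ is movable for some nilpotent $\nu$. Since $1+\nu$ is a unit, $\alpha$ is movable. \qed
\end{na}

\section{Proof of integral results}\label{sec:main}

\subsection{A compactification}
\begin{na}
Choose the faithful representation $V$ so that it has a trivial summand and $\bG\subset\mathbf{SL}(V)$. Then $\bG'=\bG\times\GG_m$ acts faithfully on $V$, with $\GG_m$ acting by scalars, and $B_a\bG'=\PP(U_a)/\bG$. Let $\P$ be its tautological $\bG$-bundle.

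The points of $\PP(U_a)\subset\PP(V^a)$ are stable for $\mathbf{SL}(V)$, hence for $\bG$. Kirwan's partial desingularization \cite{Kir,ER} modifies $\PP(V^a)$ equivariantly, away from the stable locus, so that all semistable points become stable. The quotient of the new stable locus is a proper Deligne--Mumford stack $\fS$ with projective coarse space. It contains $B_a\bG'$ as an open substack, and $\P$ extends to $\fS$. We write $\P$ also for all pullbacks of this extension.

Put $M=X\times B_a\bG'$, with its map to $\fS$.
\end{na}

\subsection{Surjectivity in Theorem~\ref{thm:main}}
\begin{proof}
Since $\bG$ is a retract of $\bG'$, every element of $\cH_{n,\bG}(X)$ is $\cl_\P(\alpha)$ for some $a$ and some $\alpha\in H_n(M/X)$. By Theorem~\ref{thm:move} with $T=X$, we have $\alpha=\pi_*\beta$, where $\beta\in E^{**}(\ol\Gamma,\partial)$ vanishes on a neighbourhood $O$ of the indeterminacy locus $S$.

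The bundle $\P$ is defined on $U=\ol\Gamma-S$. The closed set $W=\ol\Gamma-O$ lies in $U$ and is projective over $X$. The image of $\beta$ in $H_n(U/X)=E^{**}(\ol\Gamma,S)$ vanishes on $(O,S)$, so by \ref{na:levine} it comes from a class $w\in\omega_n(W)$. By naturality of $\cl$,
\[\cl_\P(\alpha)=\cl_\P(\beta)=\Theta(w\bullet\P).\qedhere\]
\end{proof}

\subsection{Injectivity in Theorem~\ref{thm:main}}
\begin{proof}
Let $\Theta(x)=0$. Write $x=z_0\bullet\P_0$ with $z_0\in\omega_n(Z_0)$, where $Z_0\in\Sm_k$ is projective over $X$.

We first move $x$ into $M$. Choose a line bundle $A$ on $Z_0$ with $V_{\P_0}\otimes A$ globally generated. On a Jouanolou torsor $J\to Z_0$, generating sections of $A^{-1}$ define a map $J\to Z_1=Z_0\times\PP^b$. Let $z_1\in\omega_n(Z_1)$ be the image of $z_0\in H_n(Z_0/X)=H_n(J/X)$. It pushes forward to $z_0$, so $x=z_1\bullet\P_0$.

Consider the $\bG'$-bundle $\P_1=(\P_0,A\boxtimes\O(1))$ on $Z_1$. Its line bundle is trivial on $J$, so $\cl_{\P_1}(z_1)=\ind\Theta(x)=0$. By the choice of $A$, the bundle $\P_1$ is classified by a morphism $Z_1\to M$. Let $Z\subset M$ be the image of this morphism, which is projective over $X$, and let $z\in\omega_n(Z)$ be the image of $z_1$. Then $x=z\bullet\P$. After increasing $a$, the class $z$ vanishes in $H_n(M/X)$.

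Write $M=Y-D$, with $Y\in\Sm_k$ projective over $X$, and put $T=Y-Z$. The localization sequence
\[E^{2q-1,q}(Y-Z,D)\xrightarrow{\ \delta\ }E_Z^{2q,q}(Y)\longrightarrow E^{2q,q}(Y,D),\qquad q=\dim Y-n,\]
shows that $z=\delta c$ for some $c\in H_{n,1}((M-Z)/T)$.

Apply Theorem~\ref{thm:move} to $c$, obtaining $\ol\Gamma$, $\beta$, and a neighbourhood $O$ of the indeterminacy locus $S$. Extend $\ol\Gamma\to T$ to a projective morphism $\rho:Y'\to Y$, with $Y'$ smooth and $\rho^{-1}(T)=\ol\Gamma$. Put $Z'=\rho^{-1}(Z)$ and $D'=\rho^{-1}(D)$. Since $\rho^{-1}(M)$ maps to $\fS$, we have $S\subset D'$. So $S$ is closed in $Y'$, and $\P$ is defined on all of $Y'-S$.

Let $\beta'\in E^{**}(Y'-Z',D')$ be the image of $\beta$, and put $z'=\delta\beta'\in\omega_n(Z')$. Then $\rho_*z'=\delta c=z$, and hence $x=z'\bullet\P$.

The closed set $W=Y'-O$ contains $Z'$, avoids $S$, and is projective over $X$. The image of $z'$ in $E_W^{**}(Y',D')$ is the boundary of $\beta'|_O=0$. So $z'$ vanishes in $\omega_n(W)$. As $\P$ is defined on $W$, we conclude that $x=0$.
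\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:formal}]
The first assertion holds for any represented theory. For the second, $\Theta$ is compatible with external products, and $E\wedge X_+$ is a finite sum of modules $\TT^j\wedge E$.
\end{proof}

\begin{remark}\label{rmk:kunneth}
Let $k=\CC$, and suppose that $H^*(B\bG,\ZZ)$ has $p$-torsion. Then $\gamma_\bG^X\otimes\ZZ_{(p)}$ is not surjective for $X=B_a\bG$ with $a$ large. Indeed, there is a nonzero class $c\in H^{\mathrm{odd}}(B\bG,\FF_p)$. The homomorphism $[\pi:Y\to X,\P]\mapsto\pi_*c(\P)\in H^*(X,\FF_p)$ kills the image of $\gamma^X_\bG$, by parity. It does not kill the tautological bundle on $X$.
\end{remark}

\begin{remark}\label{rmk:Ga}
Theorem~\ref{thm:main} fails for $\GG_a$ over $\CC$, even rationally. A $\GG_a$-bundle on a smooth projective $Y$ is a class $\eta\in H^{0,1}(Y)$, and $\eta\cup\bar\eta\in H^2(Y,\CC)$ commutes with pullback. Its integral defines a homomorphism $\omega_{1,\GG_a}\to\CC$ which is nonzero but vanishes on trivial bundles. However, $B\GG_a$ is $\AA^1$-contractible. So $\omega_{*,\mathbf H}$ can change on passing to the reductive quotient of $\mathbf H$, a point left open in \cite[\S5.1]{Pre}.
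\end{remark}

\section{Proof of topological results}\label{sec:top}

\subsection{The fibre of realization}
\begin{na}\label{na:K}
Now $k=\CC$. For a motivic spectrum $N$, put $\pi_i(N)_n=\pi_{2n+i,n}N$. Let $K_n(N)$ be the fibre of Betti realization on mapping spectra,
\[\mathrm{map}(\TT^n,N)\to\mathrm{map}(S^{2n},N(\CC)).\]
The functor $K_n$ preserves colimits, and $K_n(\TT\wedge N)=K_{n-1}(N)$.

Choose polynomial generators $\ell_t\in\LL_t$, and put $E_t=E/(\ell_1,\dots,\ell_t)$. Then $\varinjlim E_t=H\ZZ$ by \cite{Hoy}. Let $N$ be $E_t\wedge Y_+$ for a motivic space $Y$, or its reduction mod $p$. Morel's connectivity theorem (see \cite{Hoy}) gives $\pi_i(N)_n=0$ for $n+i<0$. Hence
\begin{equation}\label{eq:conn}
\pi_iK_n(N)=0\qquad\text{if $n+i<0$ and $2n+i+1<0$.}
\end{equation}
\end{na}

\begin{lemma}\label{lem:modp}
If $B\bG$ is mixed Tate, then $\pi_iK_n(E/p\wedge B\bG_+)=0$ for all primes $p$, all $n$, and all $i\geq0$.
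\end{lemma}
\begin{proof}
We first treat $H\FF_p$ in place of $E/p$, working in $DM(\CC;\FF_p)$. We have $H^{**}(\CC,\FF_p)=\FF_p[\tau]$, with $\tau$ of bidegree $(0,1)$. The cone $C\tau$ of $\tau:\FF_p(-1)\to\FF_p$ therefore has homology $\FF_p$, concentrated in bidegree $(0,0)$. It follows that $\Hom(C\tau(-1),C\tau)=0$, so there is a unital pairing $C\tau\otimes C\tau\to C\tau$. It induces a natural map
\[\Hom(N,C\tau(n)[a])\to H_{a,n}(N\otimes C\tau)^\vee.\]
This is bijective when $N$ is a Tate motive, and hence when $N$ is mixed Tate.

Take for $N$ the motive of $B\bG$. For $a>2n$ the source vanishes, because $H^{a,n}$ and $H^{a+1,n-1}$ vanish on smooth varieties. So $H_{a,n}(N\otimes C\tau)=0$ for $a>2n$. Hence $\tau:H_{a,n+1}(N)\to H_{a,n}(N)$ is bijective for $a>2n$.

The colimit along $\tau$ is the singular homology, as one again checks on Tate motives. Thus realization is bijective on $H_{a,n}(N)$ for $a\geq2n-1$. This proves the assertion for $H\FF_p$.

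Now put $N_t=E_t/p\wedge B\bG_+$ and fix $i\geq0$. We show by induction on $n$ that $\pi_iK_n(N_t)=0$ for all $t$. By \eqref{eq:conn} this holds for $n\ll0$. In the exact sequence
\begin{equation}\label{eq:dev}
\pi_iK_{n-t}(N_{t-1})\to\pi_iK_n(N_{t-1})\to\pi_iK_n(N_t),
\end{equation}
the first term vanishes by induction. So each $\pi_iK_n(N_t)$ injects into the colimit over $t$, which is zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tate}}
\begin{proof}
Put $K=K_n(E\wedge B\bG_+)$. Theorem~\ref{thm:main} gives an exact sequence
\[\MU_{2n+1}(B\bG)\to\pi_0K\to\omega_{n,\bG}\xrightarrow{\vartheta}\MU_{2n}(B\bG)\to\pi_{-1}K.\]
By Lemma~\ref{lem:modp}, $\pi_0K$ and $\pi_{-1}K$ are torsion free. By Theorem~\ref{thm:pre}, the first group and the kernel and cokernel of $\vartheta$ are torsion. So $\pi_0K=0$ and $\vartheta$ is bijective.

It remains to check the examples. Being mixed Tate is preserved by products and unaffected by unipotent radicals. It passes to $\GG_m$-bundles and through Gysin triangles.

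Let $V$ be a nonzero representation of $\bG$. The motive of $[(V^a-0)/\bG]$ is the fibre of the $a$-th power of the Euler class of $V$, so it is an iterated extension of twists of the motive of $[(V-0)/\bG]$. Its colimit over $a$ is the motive of $B\bG$. It is therefore enough that $[(V-0)/\bG]$ be mixed Tate.

We take the standard representation and use induction. For $\mu_m$ the quotient is $\GG_m$. For $\mathbf{GL_r}$, $\mathbf{SL_r}$ and $\mathbf{Sp_{2r}}$ there is a single orbit, whose stabilizer is the previous group in the series up to a unipotent radical.

For $\mathbf{O_r}$ with $r\geq2$, and for $\mathbf{SO_r}$ with $r\geq3$, the nonzero isotropic vectors form one orbit. Its stabilizer has reductive quotient $\mathbf{O_{r-2}}$, respectively $\mathbf{SO_{r-2}}$. The remaining vectors give a $\GG_m$-bundle over $B(\mu_2\times\mathbf{O_{r-1}})$, respectively $B\mathbf{O_{r-1}}$.

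Finally, for a symmetric group, $\mathbf{GL}(V)/\bG$ is mixed Tate by \cite{Tot}. Hence so is $B_a\bG$, which is a bundle over a Grassmannian with this fibre, trivial over each Schubert cell.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}
We construct smooth projective varieties whose motives are built from classifying spaces of $2$-groups, and which have unramified cohomology in high degree.

\begin{na}\label{na:XV}
Let $R=\{y^2+y'^2=1,\ yy'\neq0\}$, a projective line minus six points. The map $t=y^2$ makes it a Galois cover of $\AA^1-\{0,1\}$, whose group is the Klein group $K_4\subset\mathbf{PGL_2}$.

For a subgroup $V\subset K_4^l$, put $U_V=R^l/V$. The embedding $U_V\subset(\PP^1)^l/V$ is toroidal without self-intersection, and each of its strata is again of the form $U_{V'}$. Let $X_V$ be a projective toroidal resolution \cite{KKMS}. Every stratum of $X_V$ is a bundle under a split torus over some $U_{V'}$. The same is then true of the powers $X_V^r$.
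\end{na}

Call a smooth variety or quotient stack $Y$ \emph{small} if $\pi_iK_n(E/2\wedge Y_+)=0$ for all $n$ and all $i\geq1$.

\begin{lemma}\label{lem:small}
Suppose that $\vartheta:\omega_{*,\bG}\to\MU_{2*}(B\bG)$ is bijective for every finite $2$-group $\bG$. Then every $X_V^r$ is small.
\end{lemma}
\begin{proof}
Let $N=E\wedge B\bG$ be the reduced module of a finite $2$-group. We show by induction on $i\geq0$ that realization is bijective on $\pi_i(N)_n$, for all such groups and all $n$. The case $i=0$ is the hypothesis, combined with Theorem~\ref{thm:main}.

Each $\pi_i(N)_n$ is killed by a power of $2$. For motivic homology this follows by transfer, and it passes to $E$ by the induction used with \eqref{eq:dev}. The same holds in topology.

Now $B\mu_m$ is a $\GG_m$-bundle over $\PP^\infty$ whose Euler class is the $m$-series of the formal group law. Each coefficient of this series tends to zero $2$-adically as $m$ runs through the powers of $2$. For given $i$ and $n$ only finitely many coefficients matter, by \ref{na:K}. So for a large power $m$ of $2$, the Gysin sequence gives an exact sequence
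\[0\to\bigoplus_{j\geq0}\pi_{i+1}(N)_{n-1-j}\to\pi_i(N\wedge B\mu_{m+})_n\to\bigoplus_{j\geq0}\pi_i(N)_{n-j}\to0,\]
and likewise in topology. The middle term is a summand of the corresponding group for $\bG\times\mu_m$. This gives the inductive step. The point is small by Lemma~\ref{lem:modp}, so every such $B\bG$ is small.

Let $Z\subset Y$ be smooth, closed and small. The Gysin triangle shows that $Y$ is small if and only if $Y-Z$ is. In particular, a $\GG_m$-bundle over a small base is small.

Conversely, a variety $Y$ is small if some $\GG_m$-bundle over it is. Indeed, the required vanishing then holds for the fibre of the Euler class, and by extensions for the fibre of each power. A high power is zero, and its fibre has $E\wedge Y_+$ as a summand.

Let $\tilde R\subset\AA^2$ be the cone over $R$, that is, the complement of six lines. It carries an action of the quaternion group $Q_8$, which covers $K_4$. We claim that $[\tilde R^l/\bG]$ is small for every finite $2$-group $\bG$ mapping to $Q_8^l$.

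By induction on $l$, the stack $[(\tilde R^{l-1}\times\AA^2)/\bG]$ is small. Remove first the origin of $\AA^2$, and then the six punctured lines. The first locus is $[\tilde R^{l-1}/\bG]$. The second is a disjoint union of $\GG_m$-bundles over stacks $[\tilde R^{l-1}/\mathbf H]$, with $\mathbf H\subset\bG$. Both are small, which proves the claim.

If $\bG$ is the preimage of $V$ in $Q_8^l$, then $\tilde R^l/\bG$ is a $\GG_m^l$-bundle over $U_V$. So all the $U_V$ are small, and we conclude by \ref{na:XV}.
\end{proof}

\begin{lemma}\label{lem:coniveau}
Let $Y$ be smooth, projective, connected and small. If $q\geq3$ and $(q-3)(q-2)/2>\dim Y$, then every class in $H^q(Y(\CC),\FF_2)$ vanishes at the generic point.
\end{lemma}
\begin{proof}
Put $i=q-3$ and $n=\dim Y-q+1$. The spectrum $E_t$ has a finite filtration with quotients $\Sigma^{|I|}\TT^{s(I)}\wedge E$, where $I\subset\{1,\dots,t\}$ and $s(I)=\sum_{j\in I}j$. The contribution of $I$ to $\pi_iK_n(E_t/2\wedge Y_+)$ is
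\[\pi_{i-|I|}K_{n-s(I)}(E/2\wedge Y_+).\]
If $|I|<i$, this vanishes because $Y$ is small. Otherwise $s(I)\geq i(i+1)/2>n$, and it vanishes by \eqref{eq:conn}.

Hence $\pi_iK_n(H\FF_2\wedge Y_+)=0$, and realization is surjective on $H_{2n+i+1,n}(Y,\FF_2)=H^{q,q-1}(Y,\FF_2)$. But $H^{q,q-1}$ of a field is zero.
\end{proof}

The next Lemma uses a theorem on rigid elements \cite[Theorem 2.16]{AEJ}; see also \cite[Theorem 2.2.7]{EP}. Let $F$ be a field, and let $H\subset F^\times$ be a subgroup containing $-1$. If $H+xH\subset H\cup xH$ for every $x\in F^\times-H$, then $F$ has a valuation ring $\O$ with $[\O^\times H:H]\leq2$.

\begin{lemma}\label{lem:unram}
There are a subgroup $V\subset K_4^l$ and a class $b\in H^2(X_V(\CC),\FF_2)$ such that, for every $r\geq1$, the class $b^{\times r}$ is nonzero at the generic point of $X_V^r$.
\end{lemma}
\begin{proof}
Let $A$ be the elliptic curve with $j$-invariant $1$. It has a smooth proper model over the ring $\ol\ZZ$ of algebraic integers, with ordinary reduction above $2$. Fix a $2$-adic valuation of $\CC$ and a $2$-torsion point $e$ with nonzero reduction. Since $\mathrm{Pic}\,\ol\ZZ=0$, there is a function $x$ whose divisor on the model is $2(e)-2(0)$. Let $x_1,x_2,\dots$ be its pullbacks to powers of $A$. We need two properties of these functions.

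(a) For every valuation ring of $\CC(A^r)$, each $x_i$ is a unit times a square. This holds because the ring contains $\ol\ZZ$, and so has a centre on the model.

(b) The symbol $(x_1,\dots,x_r)\in H^r(\CC(A^r),\FF_2)$ is nonzero. By \cite{Voe} we may check this in Milnor $K$-theory mod $2$. The special fibre $\ol A{}^r$ defines a valuation with divisible value group. Reduction followed by $d\log$ sends the symbol to $\bigwedge d\log\bar x_i$. This form is nonzero, since $\bar e\neq0$ implies that $\bar x$ is not a square on $\ol A$.

Put $F=\CC(A^2)$. We claim that no homomorphism $\phi:F^\times\to\FF_2^2$ satisfies
\begin{equation}\label{eq:alt}
\det(\phi(x_1),\phi(x_2))=1,\qquad\det(\phi(f),\phi(1-f))=0
\end{equation}
for all $f\neq0,1$. The second condition would make the theorem on rigid elements apply to $H=\ker\phi$. By (a), the images of $x_1$ and $x_2$ would then lie on a line, contradicting the first condition.

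The space of homomorphisms $\phi$ is compact. So there are finitely many elements $f_1=x_1,\ f_2=x_2,\ f_3,\dots,f_l$ such that \eqref{eq:alt}, imposed only for these $f$, has no solution.

Consider the monomials in the $t_i$ and $1-t_i$ which become squares in $F$ under $t_i\mapsto f_i$. Choose $V$ so that $U_V\to(\AA^1-\{0,1\})^l$ is obtained by adjoining square roots of exactly these monomials. Then $U_V$ has an $F$-point with $t_i=f_i$.

The symbol $(t_1,t_2)$ is unramified on $X_V$. To see this, suppose it has a nonzero residue at a divisorial valuation $v$, with residue field $\kappa$. Choose $\lambda:\kappa^\times\to\FF_2$ nonzero on that residue, and a uniformizer $\varpi$. Define
\[\phi(a)=\bigl(v(a),\ \lambda(\ol{a\varpi^{-v(a)}})\bigr)\in\FF_2^2,\qquad a\in\CC(U_V)^\times.\]
Then $\det(\phi(a),\phi(a'))$ is $\lambda$ applied to the residue of $(a,a')$. As $\phi$ kills our monomials, it defines a homomorphism on the span of the $f_i$ and $1-f_i$ in $F^\times/F^{\times2}$. Any linear extension solves the finite system \eqref{eq:alt}, which is impossible.

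By purity for the Brauer group, $(t_1,t_2)$ is the generic value of a class $b\in H^2(X_V,\FF_2)$. Suppose that $b^{\times r}$ vanished at the generic point. By \cite{BO}, the $r$-th external power of $(t_1,t_2)$ would then vanish Zariski locally on $U_V^r$. Its value at our $\CC(A^{2r})$-point is $(x_1,\dots,x_{2r})$, so this contradicts (b).
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:counter}]
Suppose the Theorem is false, and take $V$ and $b$ from Lemma~\ref{lem:unram}. By Lemma~\ref{lem:small}, $X_V^r$ is small for every $r$. Its dimension is $rl$, and $(2r-3)(r-1)>rl$ for large $r$. Lemma~\ref{lem:coniveau} with $q=2r$ then shows that $b^{\times r}$ vanishes at the generic point. This contradicts Lemma~\ref{lem:unram}.
\end{proof}

\end{document}
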